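\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.4in, right=1.4in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\newenvironment{notas}{\medskip\noindent{\sc Notations}. }{\goodbreak\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}. }{\goodbreak\medskip}
\newenvironment{remks}{\medskip\noindent{\sc Remarks}. }{\goodbreak\medskip}
\newenvironment{ques}{\medskip\noindent{\sc Question}. }{\goodbreak\medskip}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cu{{\mathcal U}}
\def\ct{{\mathcal T}}
\def\ch{{\mathcal H}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the $C^1$ Arnol'd-Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
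\keywords{Arnol'd-Liouville theorem, Lagrangian foliation, generating function, symplectic homeomorphism, Tonelli Hamiltonian.}
\subjclass[2020]{37J35, 70H20, 53D12}

\begin{abstract}
Arnaud and Xue proved that a Tonelli Hamiltonian on $T^*\T^n$ with an invariant $C^1$ foliation into Lagrangian graphs has continuous Arnol'd-Liouville coordinates. We give a short proof that uses only differential calculus and one fact about coverings. It also shows that the coordinates exist without any convexity or non-degeneracy assumption, even when the Hamiltonian is only $C^1$.
\end{abstract}

\maketitle

\section{Introduction and Main Results.}\label{SecIntro}

Our starting point is a question about the origin of action-angle coordinates.

\begin{ques}
{\it When the commuting integrals of a Hamiltonian system are only $C^1$, must we study the dynamics to build Arnol'd-Liouville coordinates, or is the invariant foliation enough?}
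\end{ques}

For smooth integrals the foliation is enough, and the angles are obtained from the flows of the integrals (see Chapter 10 of \cite{Arn}). For $C^1$ integrals these flows are not available at the outset. Arnaud and Xue \cite{AX} nevertheless obtained continuous Arnol'd-Liouville coordinates for Tonelli Hamiltonians. They write the leaves as the graphs of $\eta_c=c+\partial_qu(\cdot,c)$ and show that the classical angle
$$g_c(q)=q+\partial_cu(q,c)$$
semi-conjugates the flow on each leaf to a flow of rotations. Most of their proof serves to show that $g_c$ is invertible, and this part is dynamical. They bound the derivative of the flow along the leaves, apply Herman's results \cite{Her} on the leaves with a completely irrational rotation vector, and estimate the inverse of the conjugacy by an ergodic argument. They then show by a Baire argument that these leaves are dense, under a condition that they call $A$-non-degeneracy, and pass to the limit.

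Later, Arnaud and Zavidovique \cite{AZ} studied the case $n=1$. Among other things, they proved that every $C^1$ foliation of the annulus into graphs is straightened by a symplectic homeomorphism. For $n\geq 2$, the only proof that we know of is the one in \cite{AX}.

We will see that the foliation is enough in every dimension. The whole dynamical argument can be replaced by two observations:
\begin{itemize}
\item the Jacobian matrix of $q\mapsto g_c(q)$ is the transpose of that of $c\mapsto\eta_c(q)$, which is invertible because the graphs form a $C^1$ foliation;
\item a local diffeomorphism of $\T^n$ that is homotopic to the identity is a diffeomorphism.
\end{itemize}

We first recall the setting of \cite{AX}.

\begin{notas}
We write $\T^n=\R^n/\Z^n$ and endow $T^*\T^n=\T^n\times\R^n$ with $\omega=\sum dq_i\wedge dp_i$. For $C^1$ functions $H$ and $K$, we set $X_H=(\partial_pH,-\partial_qH)$, so that $\omega(X_H,\cdot)=dH$, and $\{H,K\}=\omega(X_H,X_K)$. When $H$ is $C^2$, the flow of $X_H$ is $(\varphi^H_t)$. A $C^2$ function $H:T^*\T^n\to\R$ is {\em Tonelli} if it is superlinear in $p$ and $\partial^2_pH$ is everywhere positive definite.
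\end{notas}

\begin{defi}
Let $\cu\subset T^*\T^n$ be open and non-empty. A {\em $G$-$C^1$ system} on $\cu$ is a $C^1$ submersion $\ch=(H_1,\dots,H_n):\cu\to\R^n$ such that
\begin{itemize}
\item $\{H_i,H_j\}=0$ for all $i,j$;
\item each non-empty level set of $\ch$, called a {\em leaf}, is the graph of a $C^1$ map $\T^n\to\R^n$.
\end{itemize}
A $C^2$ Hamiltonian $H$ is {\em $G$-$C^1$ completely integrable} in $\cu$ if $\cu$ is invariant under its flow and carries such a system with $\{H,H_i\}=0$ for all $i$.
\end{defi}

The leaves are Lagrangian, because the vectors $X_{H_i}$ span their tangent spaces and are pairwise $\omega$-orthogonal.

\begin{defi}[see \cite{OhMu,AX}]
A homeomorphism between symplectic manifolds is {\em symplectic} if, on each relatively compact open set, it can be uniformly approximated by $C^\infty$ symplectic diffeomorphisms of that set onto their images.
\end{defi}

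We say that a map $\phi(x,c)$ defined on $\T^n\times U$ is {\em $C^1$ in the direction of $\T^n$} if $\partial_x\phi$ exists and is continuous in $(x,c)$. Here is the main theorem of \cite{AX}.

\begin{theorem}[Arnaud--Xue]\label{TAX}
Let $H:T^*\T^n\to\R$ be Tonelli and $G$-$C^1$ completely integrable in an open set $\cu$. There are an open neighborhood $U$ of $0$ in $\R^n$, a symplectic homeomorphism $\phi:\T^n\times U\to\cu$ that is $C^1$ in the direction of $\T^n$, and a homeomorphism $\rho$ from $U$ onto $\rho(U)\subset\R^n$ such that
$$\forall\ (x,c)\in\T^n\times U,\ \forall\ t\in\R,\qquad \phi^{-1}\circ\varphi_t^H\circ\phi(x,c)=(x+t\rho(c),c).$$
\end{theorem}

Our proof gives the following more general statement, in which $\phi$ is built before any Hamiltonian is chosen.

\begin{theorem}\label{Tmain}
Let $(H_1,\dots,H_n)$ be a $G$-$C^1$ system on $\cu$. There are an open set $U\subset\R^n$ and a map $\phi:\T^n\times U\to\cu$ with the following properties.
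\begin{enumerate}
\item The map $\phi$ is a symplectic homeomorphism, it is $C^1$ in the direction of $\T^n$, and each $\phi(\cdot,c)$ is a $C^1$ diffeomorphism from $\T^n$ onto a leaf.
\item Let $H:\cu\to\R$ be $C^1$, with $\{H,H_i\}=0$ for all $i$. Then $H\circ\phi(x,c)=A(c)$ for some $C^1$ function $A$. With $\rho=\nabla A$, the maximal integral curves of $X_H$ are exactly the curves $t\in\R\mapsto\phi(x+t\rho(c),c)$.
\item Assume moreover that, for all distinct points $(q,p)$ and $(q,p')$ of $\cu$,
\begin{equation}\label{Econv}
H(q,p')-H(q,p)>\partial_pH(q,p)\cdot(p'-p).
\end{equation}
Then $\rho$ is a homeomorphism onto its image.
\end{enumerate}
\end{theorem}

Theorem \ref{TAX} follows at once. Indeed, a Tonelli Hamiltonian satisfies \eqref{Econv}, and we get $0\in U$ by translating the variable $c$, which is a symplectic change of coordinates.

\begin{remks}
\begin{enumerate}
\item Taking $H=H_i$ in point (2), we see that the continuous vector fields $X_{H_i}$ are uniquely integrable and that their flows commute. In \cite{AX}, flows for these fields are obtained under $A$-non-degeneracy, and uniqueness is not asserted.
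\item Point (3) needs some hypothesis on $H$, since $\rho$ is constant for $H(q,p)=\alpha\cdot p$.
\end{enumerate}
\end{remks}

We also recover the local theorem of \cite{AX}, which concerns tori with positive torsion.

\begin{cor}[Arnaud--Xue]\label{Cloc}
Let $H$ be a $C^2$ Hamiltonian on a symplectic manifold of dimension $2n$. Near a torus $\ct$, let $H_1,\dots,H_n$ be $C^1$ functions with independent differentials that are constant on $\ct$ and satisfy $\{H_i,H_j\}=\{H,H_i\}=0$. Assume that there is a $C^2$ symplectic diffeomorphism $\psi$ from a neighborhood of $\ct$ onto an open subset of $T^*\T^n$ such that $\psi(\ct)$ is the graph of a $C^1$ map $\T^n\to\R^n$ and $\partial_p^2(H\circ\psi^{-1})$ is positive definite. Then the conclusion of Theorem \ref{TAX} holds for some neighborhood $\cu$ of $\ct$.
\end{cor}

\noindent{\bf Plan of the proof and comments.}
\begin{itemize}
\item In Section \ref{S2}, we build $\phi$ from the foliation and prove point (1) of Theorem \ref{Tmain}. The key step is Proposition \ref{Pangle}, which makes Section 2 of \cite{AX}, the non-degeneracy condition and the passage to the limit unnecessary.
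\item In Section \ref{S3}, we deduce points (2) and (3) from the Hamilton-Jacobi equation, and then prove Corollary \ref{Cloc}. In \cite{AX}, the injectivity of $\rho$ comes from convex combinations of cohomology classes. We use a variant that does not need $U$ to be convex.
\item No result of \cite{AX} is used, but several ideas are borrowed. Generating functions and the differentiation of the Hamilton-Jacobi equation are classical \cite{Arn}. Their use for $C^1$ foliations, the critical point argument of Proposition \ref{Paction} and the smoothing by convolution in Proposition \ref{Psymp} come from Section 4 of \cite{AX}. For $n=1$, the straightening in point (1) is in \cite{AZ}. Integrating independent closed $1$-forms to get a fibration over a torus is a familiar device, see Tischler \cite{Tis}.
\item The separate results of \cite{AX} on Lipschitz and $C^0$ integrability are not considered here.
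\end{itemize}

\section{A $C^1$ Lagrangian foliation determines action-angle coordinates}\label{S2}

In this section we fix a $G$-$C^1$ system $\ch$ on $\cu$ and prove point (1) of Theorem \ref{Tmain}.

We will use Schwarz's theorem in the following form. If a function $S(q,a)$ and its gradient $\partial_qS$ are both $C^1$, then $\partial_aS$ is $C^1$ in $q$ and
\begin{equation}\label{Eschwarz}
\partial_{q_i}\partial_{a_j}S=\partial_{a_j}\partial_{q_i}S.
\end{equation}
To see this, differentiate $S(q+se_i,a)-S(q,a)=\int_0^s\partial_{q_i}S(q+te_i,a)\,dt$ first in $a_j$ and then in $s$.

\subsection{The actions}

\begin{defi}
Let $U\subset\R^n$ be open. We call $u:\T^n\times U\to\R$ a {\em generating function} if $u$ and $\partial_qu$ are $C^1$ and
$$f(q,c)=(q,\,c+\partial_qu(q,c))$$
is a $C^1$ diffeomorphism from $\T^n\times U$ onto an open subset of $T^*\T^n$.
\end{defi}

\begin{proposition}\label{Paction}
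There is a generating function such that $f(\T^n\times U)=\cu$ and the sets $f(\T^n\times\{c\})$ are the leaves.
\end{proposition}

\begin{proof}
For $a$ in the open set $V=\ch(\cu)$, write the leaf $\{\ch=a\}$ as the graph of $\xi(\cdot,a)$. The kernel of $D\ch$ is the tangent space to such a graph, so it contains no non-zero vertical vector, and $\partial_p\ch$ is invertible. The bijection $(q,p)\mapsto(q,\ch(q,p))$ from $\cu$ to $\T^n\times V$ is therefore a $C^1$ diffeomorphism. Its inverse is $(q,a)\mapsto(q,\xi(q,a))$, so $\xi$ is $C^1$ and $\partial_a\xi$ is invertible.

Let $\mathsf c(a)=\int_{\T^n}\xi(q,a)\,dq$. As the leaves are Lagrangian, the $1$-form $\xi(\cdot,a)-\mathsf c(a)$ is closed. It has zero mean, so it is exact on $\T^n$:
$$\xi(q,a)=\mathsf c(a)+\partial_qS(q,a),\qquad S(q,a)=\int_0^1\big(\xi(tq,a)-\mathsf c(a)\big)\cdot q\,dt,$$
where $q$ is lifted to $\R^n$ in the integral. These formulas show that $\mathsf c$, $S$ and $\partial_qS$ are $C^1$. Now recall that every $C^1$ function on $\T^n$ has a critical point.
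\begin{itemize}
\item Assume that $\mathsf c(a)=\mathsf c(a')$. At a critical point $q$ of $S(\cdot,a)-S(\cdot,a')$ we have $\xi(q,a)=\xi(q,a')$. Hence $a=a'$.
\item Assume that $D\mathsf c(a)v=0$. At a critical point $q$ of $\partial_aS(\cdot,a)\cdot v$ we have $\partial_a\xi(q,a)v=0$, by \eqref{Eschwarz}. Hence $v=0$.
\end{itemize}
So $\mathsf c$ is a $C^1$ diffeomorphism onto an open set $U$, and we take $u(q,c)=S(q,\mathsf c^{-1}(c))$.
\end{proof}

\subsection{The angles}

To a generating function $u$ we associate
$$\eta_c(q)=c+\partial_qu(q,c),\qquad g_c(q)=q+\partial_cu(q,c),\qquad g(q,c)=(g_c(q),c).$$
We denote by $M(q,c)$ the Jacobian matrix of $c\mapsto\eta_c(q)$. It is invertible, since $\det M=\det Df$.

\begin{proposition}\label{Pangle}
For any generating function $u$, each $g_c$ is a $C^1$ diffeomorphism of $\T^n$ and $g$ is a homeomorphism of $\T^n\times U$. If $u$ is $C^\infty$, then $g$ is a $C^\infty$ diffeomorphism.
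\end{proposition}

\begin{proof}
By \eqref{Eschwarz}, the map $g_c$ is $C^1$ and
\begin{equation}\label{Ekey}
Dg_c(q)=M(q,c)^{T}.
\end{equation}
So $g_c$ is a local diffeomorphism of the compact connected manifold $\T^n$, and hence a covering. It is homotopic to the identity through the maps $q\mapsto q+s\,\partial_cu(q,c)$, $s\in[0,1]$. It is therefore onto on the fundamental group, so it has only one sheet and is a diffeomorphism.

It follows that $g$ is a continuous bijection of $\T^n\times K$ for every compact $K\subset U$, and thus a homeomorphism of $\T^n\times U$. If $u$ is $C^\infty$, then $g$ is $C^\infty$ and $\det Dg=\det M\neq0$.
\end{proof}

For the function $u$ given by Proposition \ref{Paction}, we can now define the homeomorphism
$$\phi=f\circ g^{-1}:\T^n\times U\to\cu.$$
Each $\phi(\cdot,c)=f(\cdot,c)\circ g_c^{-1}$ is a $C^1$ diffeomorphism onto a leaf. Moreover $\partial_x\phi=\big(\partial_qf\cdot(M^T)^{-1}\big)\circ g^{-1}$ is continuous, so $\phi$ is $C^1$ in the direction of $\T^n$.

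\subsection{The homeomorphism is symplectic}

\begin{proposition}\label{Psymp}
Let $W$ be an open set with compact closure in $U$. On $\T^n\times W$, the map $\phi$ is a uniform limit of $C^\infty$ symplectic diffeomorphisms onto their images.
\end{proposition}

\begin{proof}
Let $u_\eps$ be the convolution of $u$ with a smooth mollifier supported in the $\eps$-ball, and define $f_\eps$ and $g_\eps$ from $u_\eps$ by the formulas that define $f$ and $g$. As $u$ and $\partial_qu$ are $C^1$, we have $f_\eps\to f$ in the $C^1$ topology and $g_\eps\to g$ uniformly, on a neighborhood of $\T^n\times\overline W$.

For small $\eps$, the matrix $Df_\eps$ is invertible on $\T^n\times\overline W$, and $f_\eps$ is injective there. Indeed, suppose that $f_{\eps_k}(z_k)=f_{\eps_k}(z_k')$ with $z_k\neq z_k'$ and $\eps_k\to0$. Since $f$ is injective, $z_k$ and $z_k'$ converge along a subsequence to the same point $z$. Any limit point of $(z_k-z_k')/\|z_k-z_k'\|$ is then a unit vector in $\ker Df(z)$, which is impossible.

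So $u_\eps$ is a $C^\infty$ generating function on $\T^n\times W$. By Proposition \ref{Pangle}, $g_\eps$ is a $C^\infty$ diffeomorphism of $\T^n\times W$. The symmetry of second derivatives gives
$$f_\eps^*\omega=\sum_{i,j}\big(\delta_{ij}+\partial_{q_i}\partial_{c_j}u_\eps\big)\,dq_i\wedge dc_j=g_\eps^*\omega,$$
so $\phi_\eps=f_\eps\circ g_\eps^{-1}$ is a $C^\infty$ symplectic diffeomorphism onto its image. Finally, $\phi$ is uniformly continuous on $\T^n\times\overline W$, so both $f_\eps$ and $\phi\circ g_\eps$ converge uniformly to $f=\phi\circ g$. Hence
\[
\sup_{\T^n\times W}d(\phi_\eps,\phi)=\sup_{\T^n\times W}d(f_\eps,\phi\circ g_\eps)\longrightarrow0.\qedhere
\]
\end{proof}

Every relatively compact subset of $\T^n\times U$ lies in such a set $\T^n\times W$, so point (1) is proved.

\section{The dynamics on the leaves}\label{S3}

We now prove points (2) and (3) of Theorem \ref{Tmain}. Let $H:\cu\to\R$ be a $C^1$ function with $\{H,H_i\}=0$ for all $i$.

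\subsection{The Hamilton-Jacobi equation gives the conjugation}

Since $dH_i(X_H)=0$, the field $X_H$ is tangent to the leaves, and each of its integral curves stays in one leaf. The leaves are Lagrangian, so $dH=\omega(X_H,\cdot)$ vanishes on their tangent spaces. Thus
$$H(q,\eta_c(q))=A(c),$$
where $A(c)=H(0,\eta_c(0))$ is $C^1$. Differentiating in $c$, we obtain
\begin{equation}\label{Erho}
M(q,c)^T\,\partial_pH(q,\eta_c(q))=\nabla A(c)=\rho(c).
\end{equation}
The inverse of $\phi(\cdot,c)$ is the $C^1$ diffeomorphism $(q,\eta_c(q))\mapsto g_c(q)$. By \eqref{Ekey} and \eqref{Erho}, it sends $X_H$ to the constant vector field $\rho(c)$ on $\T^n$. This proves point (2).

\subsection{Convexity implies that $\rho$ is a homeomorphism}

Assume \eqref{Econv} and let $c\neq c'$ be in $U$. Choose a critical point $q$ of the $C^1$ function
$$u(\cdot,c')-u(\cdot,c)-\partial_cu(\cdot,c)\cdot(c'-c).$$
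By \eqref{Eschwarz}, at this point we have $\eta_{c'}(q)-\eta_c(q)=M(q,c)(c'-c)\neq0$. Then \eqref{Econv} and \eqref{Erho} give
$$A(c')-A(c)>\partial_pH(q,\eta_c(q))\cdot M(q,c)(c'-c)=\rho(c)\cdot(c'-c).$$
Exchanging $c$ and $c'$ and adding the two inequalities, we get
\begin{equation}\label{Emono}
(\rho(c')-\rho(c))\cdot(c'-c)>0.
\end{equation}
So the continuous map $\rho$ is injective.

To see that its inverse is continuous, take any closed ball in $U$, with center $c$ and radius $r>0$. By \eqref{Emono}, the number $m=\min_{\|e\|=1}(\rho(c+re)-\rho(c))\cdot e$ is positive. If $c'=c+se\in U$ with $\|e\|=1$ and $s\geq r$, then \eqref{Emono} also gives $(\rho(c')-\rho(c+re))\cdot e\geq0$, and so $\|\rho(c')-\rho(c)\|\geq m$. In other words, $\|\rho(c')-\rho(c)\|<m$ implies $\|c'-c\|<r$.

This proves point (3), and completes the proofs of Theorems \ref{Tmain} and \ref{TAX}.\qed

\subsection{Proof of Corollary \ref{Cloc}}

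We work in the chart $\psi$, in which $\ct$ is the graph of a $C^1$ map $\sigma$ and $\ch=(H_1,\dots,H_n)$ takes a constant value $a_0$ on $\ct$. As in Proposition \ref{Paction}, $\partial_p\ch$ is invertible along $\ct$. So the map $(q,p)\mapsto(q,\ch(q,p))$ is a local diffeomorphism near the compact set $\ct$, and it is injective on $\ct$. It is therefore a diffeomorphism from a thin tube $\{\|p-\sigma(q)\|<\delta\}$ onto an open set that contains $\T^n\times B$, for some open ball $B$ centered at $a_0$.

Let $\cu$ be the preimage of $\T^n\times B$ in the tube. Then $\ch$ is a $G$-$C^1$ system on $\cu$. Inequality \eqref{Econv} holds, because the fibers of the tube are convex and $\partial_p^2H$ is positive definite. Theorem \ref{Tmain} provides $\phi$ and $\rho$, and we translate $c$ so that $0\in U$.

The required map is $\psi^{-1}\circ\phi$. As $\psi$ is only $C^2$, we must check that this homeomorphism is symplectic. By a theorem of Zehnder \cite{Zeh}, a $C^1$ symplectic diffeomorphism between $C^\infty$ symplectic manifolds can be approximated, uniformly on compact sets, by $C^\infty$ symplectic diffeomorphisms. We compose such approximations of $\psi^{-1}$ with the maps $\phi_\eps$ of Proposition \ref{Psymp}.\qed

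\end{document}
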